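\documentclass[aip,jmp,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{amsthm,mathrsfs}

\newcounter{main}
\newtheorem{prop}[main]{Proposition}
\newtheorem{thm}[main]{Theorem}
\newtheorem{lem}[main]{Lemma}
\newtheorem{prob}[main]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[main]{Definition}
\newtheorem{trm}[main]{Terminology}
\theoremstyle{remark}
\newtheorem{rem}[main]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\mathbin{\tilde{*}}}
\newcommand{\ceil}[1]{{\lceil #1\rceil}}

\begin{document}

\title{Sequential measurement without naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The \emph{sequential product} $p*q=\sqrt p\,q\sqrt p$ of two effects
describes measuring~$p$ and afterwards~$q$~\cite{GG}.
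Gudder and Latr\'emoli\`ere~\cite{GL} characterized it on Hilbert spaces.
A.~and B.~Westerbaan~\cite[Thm.~4]{WW} proved that it is the only family of
operations~$\sq$, one on the effects of each von Neumann algebra~$\A$, with the
following properties. (Here $\ceil p$ is the support projection of~$p$.)
\begin{enumerate}
\item[Ax.1] The map $q\mapsto p\sq q$ is a corner of~$\ceil p$ followed by a
compression of~$p$. Equivalently,
$p\sq q=\sqrt p\,\vartheta_p(\ceil pq\ceil p)\sqrt p$ for a
$*$-automorphism~$\vartheta_p$ of~$\ceil p\A\ceil p$
(see Props.~5 and~6 and the proof of Prop.~10 of~\cite{WW}).
\item[Ax.2] $p\sq(p\sq q)=(p\sq p)\sq q$.
\item[Ax.3] Normal $*$-homomorphisms preserve~$\sq$.
\item[Ax.4] $p\sq e_1\leq1-e_2$ iff $p\sq e_2\leq1-e_1$,
for projections $e_1,e_2$.
\end{enumerate}
They asked whether the naturality axiom, Ax.3, follows from the other
three~\cite[Problem~14]{WW}.
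The strongest later result we know of is in A.~Westerbaan's
thesis~\cite[106\,I]{W}. It concerns a single von Neumann algebra, and trades
Ax.3 for the demand that every effect be of the form~$p\sq p$.
Whether that demand can be omitted was left open too~\cite[106\,IV]{W}.

In this paper we answer both questions. We find all solutions of Ax.1, Ax.2 and
Ax.4, and determine exactly on which von Neumann algebras there is only one,
see Thm.~\ref{thm:vn}.
We derive this from a characterization of the sequential product on
\emph{every} unital $C^*$-algebra, and even every unital JB-algebra,
see Thm.~\ref{thm:main}.
It needs no universal properties, normality, complete positivity or projections.

The obstruction to uniqueness is already visible in~$\mathbb C^2$.
Put $\lambda_j=2^{-2^{-j}}$ and $p_j=(1,\lambda_j)$ for $j\geq0$, and define
\begin{equation}\label{eq:bit}
p_j\sq(q_1,q_2)=(q_2,\lambda_jq_1),\qquad
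p\sq q=pq\quad\text{for all other }p.
\end{equation}
This operation obeys Ax.1, Ax.2 and Ax.4, although ``measuring''~$p_j$ flips a
classical bit. We will see that such an exchange of two classically separated
parts is the only obstruction.

\begin{trm}
The facts about JB-algebras that we use are collected in the appendix.
The main example is the self-adjoint part of a $C^*$-algebra, with
$a\circ b=\frac12(ab+ba)$. There the map
$U_ab=2a\circ(a\circ b)-a^2\circ b$ is just $b\mapsto aba$.
An \textbf{effect} is an element $0\leq p\leq 1$, and the
\textbf{sequential product} is $p*q=U_{\sqrt p}\,q$.
For positive $a,b$ we write $a\perp b$ if $U_ab=0$;
in a $C^*$-algebra this means $ab=0$.
Subalgebras, ideals and homomorphisms are meant in the Jordan sense, unless they
carry a~$*$.
\end{trm}

\begin{dfn}
A \textbf{weak sequential product} on a unital JB-algebra is a binary
operation~$\sq$ on its effects such that, for all effects $p,q,r$:
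\begin{enumerate}
\item[W1] $p\sq1=p$; \ $p\sq(q+r)=p\sq q+p\sq r$ if $q+r\leq1$; \ and every
effect below~$p^2$ is in the range of $p\sq(-)$.
\item[W2] $p\sq(p\sq q)=(p\sq p)\sq q$.
\item[W3] $p\sq q\perp r$ iff $p\sq r\perp q$.
\end{enumerate}
It is \textbf{local} if $p\sq q$ always lies in the closed ideal generated
by~$q$.
\end{dfn}

\begin{dfn}
Two non-zero hereditary subalgebras of a JB-algebra are \textbf{twins} if they
are isomorphic and lie in closed ideals $I$ and~$J$, respectively, with
$I\cap J=\{0\}$.
\end{dfn}

For instance, a prime $C^*$-algebra has no twins, while $C(X)$ has twins iff
two disjoint non-empty open subsets of~$X$ are homeomorphic.

\begin{thm}\label{thm:main}
Let $\A$ be a unital JB-algebra.
\begin{enumerate}
\item Every weak sequential product on~$\A$ satisfies
$p\sq(p\sq q)=(p\sq p)*q$.
\item The sequential product is the unique local weak sequential product
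on~$\A$.
\item It is the unique weak sequential product on~$\A$ if and only if $\A$ has
no twins.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:vn}
Let $\A$ be a von Neumann algebra.
\begin{enumerate}
\item The operations on the effects of~$\A$ that obey Ax.1, Ax.2 and Ax.4 are
exactly those of the form
$p\sq q=\sqrt p\,\vartheta_p(\ceil pq\ceil p)\sqrt p$,
where for each~$p$ the $*$-automorphism $\vartheta_p$ of $\ceil p\A\ceil p$
satisfies
\[
\vartheta_p^2=\id,\qquad
\vartheta_p(p)=c_p\,(p+\vartheta_p(p)),\qquad
\vartheta_{p\,\vartheta_p(p)}=\id
\]
for some central element $c_p$ of $\ceil p\A\ceil p$.
With Jordan automorphisms, the same recipe gives exactly the weak sequential
products on any JBW-algebra.
\item A solution of Ax.1, Ax.2 and Ax.4 is the sequential product if and only if
$p\sq z\leq z$ for all effects~$p$ and central projections~$z$.
\item The sequential product is the only solution on~$\A$ if and only if there
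are no non-zero projections $e_1,e_2$ such that $e_1\A e_2=\{0\}$ and
$e_1\A e_1$ is $*$-isomorphic to $e_2\A e_2$.
\end{enumerate}
\end{thm}

So Ax.3 and the square root axiom of~\cite{W} are needed in general, but on
factors the other three axioms suffice.

Most of the work concerns a single map $f=p\sq(-)$.
For \emph{pure} maps, that is, composites of a corner and a compression, the
identity in part~1 of Theorem~\ref{thm:main} is known as the uniqueness of
$\diamond$-positive maps. It was proved for von Neumann algebras
in~\cite[105\,V]{W}, and for Euclidean Jordan algebras in~\cite{WWW};
see also~\cite[Ch.~4]{vdWthesis} on pure maps between JBW-algebras.
The idea of comparing $p$ with~$\vartheta_p(p)$ through central elements comes
from~\cite[\S\S104--105]{W}.
Those arguments start from the automorphism that purity provides.
Here none is given, and we construct one on a central summand of a corner
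of~$\A^{**}$.

\section{Homomorphisms}

An additive map on effects extends uniquely to a positive linear map.
By W1 and~W3 the extension of $p\sq(-)$ is of the following kind.

\begin{dfn}
A positive linear map $f\colon\A\to\A$ on a unital JB-algebra is
\textbf{admissible} if $p=f(1)$ is an effect, $f(\A_+)$ contains every effect
below~$p^2$, and
\begin{equation}\label{eq:sym}
f(a)\perp b\iff f(b)\perp a\qquad\text{for all }a,b\in\A_+.
\end{equation}
\end{dfn}

In this section and the next we fix an admissible map~$f$, and put $p=f(1)$.
Supports are taken in $\M=\A^{**}$, and $\M_s=U_s\M$ for a projection~$s$.
With $\chi_k(t)=\min\{1,(2^kt-1)_+\}$, define
\[
e=\ceil p,\qquad g_k=\chi_k(p),\qquad s_k=\ceil{g_k},\qquad
\B=\A\cap\M_e,\qquad \B_k=\A\cap\M_{s_k}.
\]
Then $g_k\leq s_k\leq g_{k+1}$, and $s_k$ increases to~$e$.
By Lemma~\ref{lem:douglas}, $\B_k$ is weak* dense in~$\M_{s_k}$, so
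$\B_k^{**}=\M_{s_k}$.
We have $f(\A)\subseteq\B$, and since $s_k\leq4^kp^2$, every positive element
of~$\B_k$ lies in~$f(\A_+)$.

\begin{lem}\label{lem:reflect}
If $a\in\A$ and $f(a)\geq0$, then $U_{\sqrt p}\,a\geq0$.
\end{lem}
\begin{proof}
\emph{(A special case)}\
Suppose that $a=\lambda+h$ with $\lambda\in[0,\infty)$ and $h\in\B_k$.
We show that $a\geq0$.
Let $\delta>0$. The element $y=(a+\delta)_-$ lies in~$\B_k$, so $y=f(b)$ for
some $b\geq0$.
As $(a+\delta)_+\perp f(b)$, we get $f((a+\delta)_+)\perp b$.
But $f((a+\delta)_+)\geq f(a+\delta)\geq\delta f(1)$, so $f(1)\perp b$.
By~\eqref{eq:sym} again $y\perp1$, that is, $a+\delta\geq0$.

\emph{(The general case)}\
Let $g=g_{k+1}$, $\delta>0$ and $C=\|a\|+\|a\|^2/\delta$. Then
\[
a\ \leq\ a':=U_ga+\delta+C(1-g)^2.
\]
Indeed, only two elements are involved, so we may treat them as operators,
expand $a-gag$, and use
$ga(1-g)+(1-g)ag\leq\delta g^2+\delta^{-1}(1-g)a^2(1-g)$.
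Now $f(a')\geq0$, and $a'$ falls under the special case, so $a'\geq0$.
Applying $U_{s_k}$ gives $U_{s_k}a+\delta s_k\geq0$.
Letting $\delta\to0$ and $k\to\infty$ we get $U_ea\geq0$, and so
$U_{\sqrt p}\,a\geq0$.
\end{proof}

Thus there is a well-defined positive linear map
\[
\kappa\colon f(\A)\to\B,\qquad \kappa(f(b))=U_{\sqrt p}\,b.
\]
It is bounded on~$\B_k$, because $\kappa(p)=p$ and $s_k\leq2^kp$.
So it has normal positive extensions $\M_{s_k}\to\M_e$. These are compatible,
and we denote them by~$\kappa$ as well.

By Lemma~\ref{lem:douglas} there is also a unique normal positive map
$\psi\colon\M\to\M_e$ with $f^{**}=U_{\sqrt p}\,\psi$, and $\psi(1)=e$.
By Lemma~\ref{lem:adjoint}, condition~\eqref{eq:sym} gives
\begin{equation}\label{eq:pair}
a\perp y\iff\psi(a)\perp\kappa(y)
\qquad\text{for all }a\in\A_+,\ y\in(\B_k)_+.
\end{equation}
Put
\[
w_k=\kappa(s_k),\qquad n_k=\ceil{w_k},\qquad
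n=\sup_kn_k=\sup_k\ceil{\kappa(g_k)},\qquad
\theta=U_n\psi\colon\M\to\M_n.
\]
The next result is in the spirit of the structure theorems for orthogonality
preserving maps~\cite{Wolff,WZ} and for pairs of such maps~\cite{GPPR}.

\begin{prop}\label{prop:hom}
We have $\theta=\theta U_e$, and $\theta$ is a normal homomorphism on~$\M_e$
with $\theta(s_k)=n_k$ and $\theta(e)=n$.
For $y\in\M_{s_k}$, the elements $w_k$ and $\theta(y)$ commute, and
$\kappa(y)=w_k\circ\theta(y)$.
Moreover, $w_l-w_k\perp n_k$ for $l\geq k$.
\end{prop}
\begin{proof}
\emph{(Supports)}\
Let $h\in(\B_k)_+$, $d=\ceil h$ and $l\geq k$.
The elements $d_j=\chi_j(h)$ of~$\B_k$ increase to~$d$.
Each $d_j$ is orthogonal to $1-d_{j+1}$, and hence to
$g_{l+1}-d_{j+1}\in(\B_{l+1})_+$. By~\eqref{eq:pair},
\[
\kappa(d_j)\perp\psi(1-d_{j+1})\geq\psi(1-d),\qquad
\psi(d_j)\perp\kappa(g_{l+1}-d_{j+1})\geq\kappa(s_l-d).
\]
Taking suprema over~$j$, we get $\kappa(d)\perp e-\psi(d)$ and
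$\psi(d)\perp\kappa(s_l-d)$.
For the projections $t=\ceil{\kappa(d)}$ and $t'=\sup_l\ceil{\kappa(s_l-d)}$
this says that
\[
t\ \leq\ \psi(d)\ \leq\ e-t'.
\]
So $t\perp t'$, and $n=t\vee t'=t+t'$.
Applying $U_n$ gives $t\leq\theta(d)\leq t$. Hence
\begin{equation}\label{eq:supports}
\theta(d)=\ceil{\kappa(d)}\qquad\text{and}\qquad
\kappa(s_l-d)\perp\theta(d).
\end{equation}
For $h=g_k$ we obtain $\theta(s_k)=n_k$ and $w_l-w_k\perp n_k$.
Thus $\theta(e)=n=\theta(1)$, and so $\theta=\theta U_e$.

\emph{(Multiplicativity)}\
Any $h\in(\B_k)_+$ is a norm limit of linear combinations of the projections
$\ceil{(h-\lambda)_+}$, $\lambda>0$.
These form a chain, which $\theta$ sends to a chain of projections
by~\eqref{eq:supports}. Hence $\theta(h^2)=\theta(h)^2$.
By polarization $\theta$ is multiplicative on $\bigcup_k\B_k$, and by separate
weak* continuity of the product it is multiplicative on~$\M_e$.

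\emph{(The formula for $\kappa$)}\
By~\eqref{eq:supports}, $w_k=\kappa(d)+\kappa(s_k-d)$ commutes
with~$\theta(d)$, and $w_k\circ\theta(d)=\kappa(d)$.
This suffices, as the projections~$d$ span a weak* dense subspace
of~$\M_{s_k}$.
\end{proof}

\section{Involutions}

Write $p'=\theta(p)$ and $m=n\circ p+p'$, and note that $\ceil{p'}=n$.

\begin{prop}\label{prop:inv}
The projection $n$ is central in~$\M_e$, we have $\theta=\theta U_n$, and
$\theta$ restricts to an automorphism of~$\M_n$ with $\theta^2=\id$.
There is a central effect $c$ of~$\M_n$ with
\[
p'=c\circ m,\qquad n\circ p=(n-c)\circ m,\qquad\theta(c)=n-c.
\]
\end{prop}
\begin{proof}
\emph{(An identity)}\
Let $x\in\B_k$. Pick $b\in\A$ with $f(b)=U_{\sqrt p}\,x$, so that $\psi(b)=x$.
Then $\theta(U_{\sqrt p}\,b)=U_{\sqrt{p'}}\,\theta(b)=U_{\sqrt{p'}}\,U_nx$.
In other words,
\begin{equation}\label{eq:key}
\theta(\kappa(U_{\sqrt p}\,x))=U_{\sqrt{p'}}\,x.
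\end{equation}
By normality this holds for all $x\in\M_{s_k}$.

\emph{(Surjectivity)}\
The range $\theta(\M_e)$ is weak* closed.
By~\eqref{eq:key} it contains $U_{\sqrt{p'}}\,\M_e$, which is dense in~$\M_n$.
So $\theta(\M_e)=\M_n$, and $\theta(\M_{s_k})=\M_{n_k}$.
By Proposition~\ref{prop:hom}, $w_k$ is then central in~$\M_{n_k}$.

\emph{(The square of $\theta$)}\
Put $p'_k=\theta(p\circ s_k)$ and $v_k=\kappa(p\circ s_k)=w_k\circ p_k'$.
As $w_k$ is central,
\begin{equation}\label{eq:v}
\kappa(U_{\sqrt p}\,x)=w_k\circ U_{\sqrt{p'_k}}\,\theta(x)
=U_{\sqrt{v_k}}\,\theta(x)\qquad\text{for }x\in\M_{s_k}.
\end{equation}
For $l\geq k$ we have $0\leq v_l-v_k\leq w_l-w_k$, so $v_l-v_k\perp n_k$.
By~\eqref{eq:key}, $\theta(v_l)=U_{\sqrt{p'}}\,s_l$, which increases to~$p'$.
Therefore
\begin{equation}\label{eq:split}
\theta(v_k)\in\M_{\theta(n_k)}\qquad\text{and}\qquad
0\leq p'-\theta(v_k)\perp\theta(n_k).
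\end{equation}
So $U_{\sqrt{p'}}$ and $U_{\sqrt{\theta(v_k)}}$ agree on $\M_{\theta(n_k)}$.
With~\eqref{eq:key} and~\eqref{eq:v} we get, for $x\in\M_{s_k}$,
\[
U_{\sqrt{p'}}\,U_nx=U_{\sqrt{\theta(v_k)}}\,\theta^2(x)
=U_{\sqrt{p'}}\,\theta^2(x).
\]
Since $U_{\sqrt{p'}}$ is injective on~$\M_n$, we have $\theta^2=U_n$ on
each~$\M_{s_k}$, and so on~$\M_e$.

\emph{(Centrality of $n$)}\
In particular $U_n$ is multiplicative on~$\M_e$.
If $x\in\M_e$ and $U_nx=0$, then $U_n(x^2)=0$, and so $x\in\M_{e-n}$.
Thus $\M_e=\M_n\oplus\M_{e-n}$, and $n$ is central in~$\M_e$.
Further, $\theta(n)=\theta^2(e)=n$.
Hence $\theta=\theta U_n$, and $\theta$ is an involutive automorphism
of~$\M_n$.

\emph{(The element $c$)}\
Applying $\theta$ to~\eqref{eq:split} shows that
$n\circ p-v_k\perp n_k$. Also $p'-p_k'\perp n_k$.
So $n_k\circ m=(w_k+n_k)\circ p'_k$.
Let $c_k$ be the inverse of $w_k+n_k$ in~$\M_{n_k}$; it is a central effect
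of~$\M_{n_k}$.
For $l\geq k$ we have $0\leq c_l-c_k\perp n_k$, because $w_l-w_k\perp n_k$.
Let $c=\sup_kc_k$.
It commutes with every projection of every~$\M_{n_k}$, and is thus central
in~$\M_n$.
Letting $k\to\infty$ in $c\circ(n_k\circ m)=p'_k$ gives $c\circ m=p'$, and
hence $(n-c)\circ m=n\circ p$.

Finally, $\theta(m)=m$, so $\theta(c)\circ m=\theta(p')=(n-c)\circ m$.
As $\ceil m=n$, this forces $\theta(c)=n-c$.
\end{proof}

Note that $c$ and $n-c$ have support~$n$, because $p'$ and $n\circ p$ do.
Since $n$ is central in~$\M_e$, we also have
\begin{equation}\label{eq:form}
n\circ f(a)=U_{\sqrt p}\,\theta(a)\qquad\text{for all }a\in\A.
\end{equation}
The projection $n$ may be smaller than~$e$, but it is large enough to bring us
back from $\M$ to~$\A$.

\begin{prop}\label{prop:back}
\begin{enumerate}
\item If $x\in\B$ and $n\circ x=0$, then $x=0$.
\item $f(f(a))=U_{\sqrt{f(p)}}\,a$ for all $a\in\A$.
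\item $\NN=\A\cap\M_n$ is weak* dense in~$\M_n$, and $\theta(\NN)=\NN$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{(1)}\
The positive element $y=U_{g_k}(x^2)$ lies in $\B_k\cap\M_{e-n}$.
So $\kappa(y)=w_k\circ\theta(y)=0$, and $y=0$ by~\eqref{eq:pair} with $a=1$.
Letting $k\to\infty$ we get $x^2=0$.

\emph{(2)}\
Write $r=f(p)$. By~\eqref{eq:form},
$n\circ r=c\circ(n-c)\circ m^2$, which has support~$n$.
On~$\M_n$ we have $U_{\sqrt p}=(n-c)\circ U_{\sqrt m}(-)$ and
$U_{\sqrt{p'}}=c\circ U_{\sqrt m}(-)$, and therefore
\begin{equation}\label{eq:commute}
U_{\sqrt p}\,U_{\sqrt{p'}}=U_{\sqrt{p'}}\,U_{\sqrt p}=U_{\sqrt r}
\qquad\text{on }\M_n.
\end{equation}
Using~\eqref{eq:form} twice,
\[
n\circ f(f(a))=U_{\sqrt p}\,\theta(U_{\sqrt p}\,\theta(a))
=U_{\sqrt p}\,U_{\sqrt{p'}}\,U_na=n\circ U_{\sqrt r}\,a.
\]
Now apply~(1).

\emph{(3)}\
Density follows from Lemma~\ref{lem:douglas}, as $n$ is the increasing
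supremum of the supports of the elements $\kappa(g_k)$ of~$\A$.
Consider the norm closed subspace $\NN'=\{y\in\NN\colon\theta(y)\in\NN\}$.
For $x\in\B_k\cap\NN$, equations \eqref{eq:key} and~\eqref{eq:commute} give
$\theta(\kappa(U_px))=U_{\sqrt r}\,x$.
Both $\kappa(U_px)$ and $U_{\sqrt r}\,x$ lie in~$\NN$, so
$U_{\sqrt r}\,x\in\NN'$.
Thus $\NN'$ contains $U_{\sqrt r}\,U_{g_k}\NN$ for all~$k$, and is therefore
weak* dense in~$\M_n$.
By the Hahn--Banach theorem, $\NN'=\NN$.
\end{proof}

On a JBW-algebra the bidual can be removed from the description.

\begin{prop}\label{prop:jbw}
Let $p$ be an effect of a JBW-algebra~$\A$, and let $s$ be its support in~$\A$.
The admissible maps with $f(1)=p$ are exactly the maps
$f=U_{\sqrt p}\,\vartheta\,U_s$, where $\vartheta$ is an automorphism
of~$\A_s$ such that $\vartheta^2=\id$ and
$\vartheta(p)=c_p\circ(p+\vartheta(p))$ for some central $c_p\in\A_s$.
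\end{prop}
\begin{proof}
\emph{(Necessity)}\
Let $\nu\colon\M\to\A$ be the normal homomorphism that extends the identity.
Then $\nu(e)=s$, and $\nu(n)$ is central in~$\A_s$.
The element $(s-\nu(n))\circ p$ of~$\B$ is orthogonal to each
$\kappa(g_k)=\nu(\kappa(g_k))$, hence to~$n$.
By Proposition~\ref{prop:back} it is zero, so $\nu(n)=s$.

Let $\vartheta\colon\A_s\to\A_s$ be the restriction of~$\nu\theta$.
It is positive and unital, and applying $\nu$ to~\eqref{eq:form} gives
$f=U_{\sqrt p}\,\vartheta\,U_s$.
On~$\NN$ it agrees with the involution~$\theta$.
For $x\in\NN$ and $a\in\A_s$ we have $U_xa\in\NN$ and
$\vartheta(U_xa)=U_{\vartheta(x)}\vartheta(a)$. Hence
\[
U_x\vartheta^2(a)=\vartheta^2(U_xa)=U_xa.
\]
Take $x=\kappa(g_k)$. The supports of these elements in~$\A$ increase to~$s$,
so $\vartheta^2=\id$ by Lemma~\ref{lem:douglas}.
Thus $\vartheta$ is a unital order isomorphism, and so an automorphism.
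Put $c_p=\nu(c)$.

\emph{(Sufficiency)}\
By Lemma~\ref{lem:douglas}, $f$ maps the effects onto $[0,p]$.
Let $u=(p+\vartheta(p))^{1/4}$. Then $\vartheta(u)=u$ and
$p=(s-c_p)\circ u^4$, where $s-c_p$ is positive and has support~$s$.
So for $a\geq0$ the element $f(a)$ has the same support as
$U_u\vartheta(U_ua)$.
By Lemma~\ref{lem:adjoint}, $f(a)\perp b$ iff $\vartheta(U_ua)\perp U_ub$.
This is symmetric in $a$ and~$b$, since $\vartheta^2=\id$.
\end{proof}

\section{Existence}

\begin{prop}\label{prop:standard}
On a unital JB-algebra~$\A$, the sequential product is a local weak sequential
product.
\end{prop}
\begin{proof}
Let $0\leq r\leq p^2$. By Lemma~\ref{lem:douglas}, $r=U_px$ for an effect~$x$
of~$\A^{**}$. Then $q=U_{\sqrt p}\,x$ is an effect with $U_{\sqrt p}\,q=r$.
Let $\varphi_k(t)=\chi_k(t)/\sqrt t$, with $\varphi_k(0)=0$.
Since $t\varphi_k(t)\to\sqrt t$ uniformly on $[0,1]$,
\begin{equation}\label{eq:quotient}
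q=\lim_kU_{\varphi_k(p)}r\quad\text{in norm},
\end{equation}
and so $q\in\A$. This proves the last clause of~W1.
Axiom~W3 is Lemma~\ref{lem:adjoint}, and the rest is immediate.
\end{proof}

\begin{prop}\label{prop:exotic}
A unital JB-algebra with twins has a weak sequential product other than~$*$.
\end{prop}
\begin{proof}
Let $\HH_1\subseteq I$ and $\HH_2\subseteq J$ be twins in~$\A$.
An isomorphism $\HH_1\to\HH_2$ and its inverse combine to an involutive
automorphism~$\sigma$ of $\HH=\HH_1\oplus\HH_2$.
For $t_i\in\HH_i$ we have $U_{t_1+t_2}=U_{t_1}+U_{t_2}$ on~$\A$, because the
cross terms lie in $I\cap J$. By heredity, $U_{t_i}\A\subseteq\HH_i$.

Pick a non-zero effect $x\in\HH_1$, and put $p_0=x+\frac12\sigma(x)$ and
$p_{j+1}=\sqrt{p_j}$.
For fixed~$j$ write $u=x^{2^{-j-1}}$ and $v=u+\sigma(u)$.
Then $p_j=u^2+\lambda_j\sigma(u)^2$, with $\lambda_j$ as in~\eqref{eq:bit}.
So the $p_j$ are distinct, and none is fixed by~$\sigma$. Define
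\[
f_j(a)=\sigma\bigl(U_{\sigma(u)}a+\lambda_jU_ua\bigr)\qquad(a\in\A).
\]
Let $p_j\sq q=f_j(q)$, and let $p\sq q=p*q$ for all other~$p$.

\emph{(W1)}\
The map $f_j$ is positive and linear, and $f_j(1)=p_j$.
On~$\HH$ it equals $U_{\sqrt{p_j}}\,\sigma$.
If $0\leq r\leq p_j^2$, then $r=U_{\sqrt{p_j}}\,q$ for the effect~$q$
of~\eqref{eq:quotient}, which lies in~$\HH$. So $r=f_j(\sigma(q))$.

\emph{(W2)}\
We compute $f_j(f_j(a))=\lambda_jU_{v^2}a$.
In particular $p_j\sq p_j=\lambda_jv^4$.
This effect is fixed by~$\sigma$, so it is none of the~$p_i$, and W2 holds
for~$p_j$.
If $p$ is none of the~$p_i$, then neither is~$p^2$, and W2 holds for~$p$.

\emph{(W3)}\
For $a\geq0$, the element $f_j(a)$ lies between two positive multiples of
$\sigma(U_va)=U_{\sqrt v}\,\sigma(U_{\sqrt v}\,a)$.
So $f_j(a)\perp b$ iff $\sigma(U_{\sqrt v}\,a)\perp U_{\sqrt v}\,b$,
which is symmetric in $a$ and~$b$.

Finally, $\sq$ differs from~$*$, since $\sigma$ fixes $p_0\sq p_0$ but
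not~$p_0^2$.
\end{proof}

\section{Uniqueness}

\begin{prop}\label{prop:twins}
Let $f$ be an admissible map on~$\A$, and let $p=f(1)$.
If $f(p)\neq p^2$, then $\A$ has twins, and there are a closed ideal~$I$ and an
effect $q\in I$ with $f(q)\notin I$.
\end{prop}
\begin{proof}
We use the notation of Propositions~\ref{prop:inv} and~\ref{prop:back}.
By the latter,
\begin{equation}\label{eq:defect}
0\ \neq\ n\circ(f(p)-p^2)\ =\ (2c-n)\circ(n-c)\circ m^2.
\end{equation}
As $\theta(2c-n)=-(2c-n)$, the orthogonal projections
$z_1=\ceil{(2c-n)_+}$ and $z_2=\ceil{(2c-n)_-}$ are exchanged by~$\theta$, and
both are non-zero. They are central in~$\M_n$, and so in~$\M_e$.

Since $\theta(\NN)=\NN$, the hereditary subalgebras $\HH_i=\A\cap\M_{z_i}$ are
isomorphic via~$\theta$.
Let $a=(f(p)-p^2)_+$. By~\eqref{eq:defect}, $n\circ a$ has support~$z_1$.
So $a\circ\NN\subseteq\HH_1$, and $a\circ\NN\neq\{0\}$ by density of~$\NN$.
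Thus $\HH_1$ and $\HH_2$ are non-zero.

Choose a central projection $z$ of~$\M$ with $z\circ e=z_1$.
The closed ideals $I=\A\cap\M_z$ and $J=\A\cap\M_{1-z}$ contain $\HH_1$
and~$\HH_2$, respectively, so these are twins.
For a non-zero effect $q\in\HH_1$, the element
$n\circ f(q)=U_{\sqrt p}\,\theta(q)$ is non-zero and lies in~$\M_{1-z}$.
Hence $f(q)\notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sq$ be a weak sequential product.
Part~1 is Proposition~\ref{prop:back}(2).
With~W2 it gives $(p\sq p)\sq q=(p\sq p)*q$.
So if $p\sq p=p^2$ for all~$p$, then $\sq$ is the sequential product.
Otherwise, by Proposition~\ref{prop:twins}, $\sq$ is not local and $\A$ has
twins.
Together with Propositions~\ref{prop:standard} and~\ref{prop:exotic} this
proves parts 2 and~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vn}]
Supports are now taken in~$\A$.

\emph{(1)}\
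Ax.1 implies W1 by Lemma~\ref{lem:douglas}, and Ax.4 is W3 for projections.
Given W1, Ax.4 implies all of~W3.
Indeed, for effects $q,r$ let $q_k=\ceil{\chi_k(q)}$ and
$r_k=\ceil{\chi_k(r)}$.
Then $2^{-k}q_k\leq q\leq q_k+2^{-k}$, and likewise for~$r$.
So $p\sq q\perp r$ iff $p\sq q_k\perp r_l$ for all $k,l$.

By Proposition~\ref{prop:jbw}, W1 and W3 hold on a JBW-algebra exactly when
$p\sq(-)=U_{\sqrt p}\,\vartheta_pU_{\ceil p}$ with automorphisms~$\vartheta_p$
that satisfy the first two equations of the theorem.
The map $p\sq(-)$ determines~$\vartheta_p$, so Ax.1 only adds that these are
$*$-automorphisms.
By Proposition~\ref{prop:back}(2), W2 then says precisely that
$\vartheta_{p\sq p}=\id$, where $p\sq p=p\circ\vartheta_p(p)$.

\emph{(2 and 3)}\
Clearly $p*z\leq z$ for central~$z$.
Let $\sq$ be a solution other than~$*$.
As we saw above, $p\sq p\neq p^2$ for some~$p$, so $2c_p\neq\ceil p$.
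Since $\vartheta_p(c_p)=\ceil p-c_p$, the supports $e_1,e_2$ of the positive
and negative parts of $2c_p-\ceil p$ are exchanged by~$\vartheta_p$.
They are non-zero orthogonal central projections of $\ceil p\A\ceil p$.
So $e_1\A e_2=\{0\}$, and $e_1\A e_1$ is $*$-isomorphic to $e_2\A e_2$.
The central support~$z$ of~$e_1$ is orthogonal to~$e_2$, while
$p\sq z\geq p\sq e_1=pe_2\neq0$. Hence $p\sq z\not\leq z$.

Conversely, let $e_1,e_2$ be non-zero projections with $e_1\A e_2=\{0\}$ and
$*$-isomorphic corners. Their central supports are orthogonal, so these corners
are twins.
Carry out the proof of Proposition~\ref{prop:exotic} with the given
$*$-isomorphism and $x=e_1$.
Then $f_j(a)=\sqrt{p_j}\,\sigma(\ceil{p_j}a\ceil{p_j})\sqrt{p_j}$,
so the resulting operation obeys Ax.1 as well as Ax.2 and Ax.4.
\end{proof}

\section*{Remarks}

\begin{rem}
Both earlier characterizations on von Neumann algebras are special cases.
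Ax.3, applied to $a\mapsto(1-z)a$, gives $p\sq z\leq z$; so Theorem~4
of~\cite{WW} follows from Theorem~\ref{thm:vn}(2).
The theorem of~\cite[106\,I]{W} follows from Theorem~\ref{thm:main}(1), which
extends it to all unital JB-algebras.
The operation~\eqref{eq:bit} violates Ax.3, and $p_0$ is not of the form
$p\sq p$ for it. The characterizations of van de Wetering~\cite{vdW} are of a
different nature, as they start from the axioms of a sequential effect algebra.
\end{rem}

\begin{rem}
The examples of~\cite[Rem.~13]{WW} show that neither W2 nor W3 can be left out
of Theorem~\ref{thm:main}. The last clause of~W1, which is what remains of the
universal properties, is needed too.
On a von Neumann algebra let $e_t=\ceil{(p-t)_+}$ and
\[
p\sq q=\int_0^1e_t\,q\,e_t\,dt.
\]
Then $p\sq1=p$, $p\sq p=p^2$, and
$p\sq(p\sq q)=\int_0^12t\,e_tqe_t\,dt=p^2\sq q$.
Also $p\sq q\perp r$ iff $qe_tr=0$ for all $t\in[0,1)$, so W3 holds.
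But for $p=\operatorname{diag}(1,\frac14)$ in the simple algebra~$M_2$, the
off-diagonal entries of~$q$ are multiplied by $\frac14$ instead of~$\frac12$.
\end{rem}

\begin{rem}\label{rem:dense}
On a JBW-algebra that clause may be replaced by:
\emph{every non-zero effect below~$p$ lies above a non-zero $p\sq q$.}

To see this, let $s$ be the support of~$p$ in~$\A$. By~W3, $p\sq(1-s)=0$, so
$p\sq(-)$ extends to $f=U_{\sqrt p}\,\vartheta\,U_s$ with $\vartheta$ positive
and unital on~$\A_s$.
The proof of Lemma~\ref{lem:reflect} still works: if $y\neq0$, pick $b\geq0$
with $0\neq f(b)\leq y$ to reach a contradiction.
So $\vartheta$ is an order embedding, and every non-zero positive element
of~$\A_s$ lies above some $\vartheta(q)$ with $0\neq q\geq0$.
Hence if a set $S\subseteq(\A_s)_+$ has no non-zero positive lower bound, then
neither has~$\vartheta(S)$.
Taking $S=\{d,s-d\}$ for a projection~$d$ gives $\vartheta(d)=\vartheta(d)^2$,
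and taking decreasing nets shows that $\vartheta$ is normal.
So $\vartheta$ is a normal homomorphism.
Given a projection $t\leq s$, let $d$ be the largest projection with
$\vartheta(d)\leq t$.
If $q\geq 0$ and $\vartheta(q)\leq t-\vartheta(d)$, then $\ceil q\leq d$, and
so $q=0$. Thus $\vartheta(d)=t$. So $\vartheta$ is surjective, and W1 holds.
\end{rem}

\begin{prob}
Does Remark~\ref{rem:dense} have a counterpart for all unital JB-algebras?
That is, does Theorem~\ref{thm:main} remain true if the last clause of W1 only
asks that every non-zero effect below~$p^2$ lie above a non-zero $p\sq q$?
\end{prob}

\appendix
\section{JB-algebras}

\begin{trm}
A \textbf{JB-algebra} is a real Jordan algebra with a complete norm such that
$\|a\circ b\|\leq\|a\|\|b\|$ and $\|a\|^2=\|a^2\|\leq\|a^2+b^2\|$.
Its positive elements are the squares.
It is a \textbf{JBW-algebra} if it is a dual Banach space.
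Elements $a,b$ \textbf{commute} if $a\circ(b\circ x)=b\circ(a\circ x)$ for
all~$x$, and $a$ is \textbf{central} if it commutes with every element.
A closed subalgebra~$\HH$ is \textbf{hereditary} if $0\leq a\leq b\in\HH$
implies $a\in\HH$.
\end{trm}

The following standard facts are used without comment; see
\cite[Chs.~1--2]{AS} and \cite[Chs.~3--5 and~7]{HOS}.
\begin{enumerate}
\item The map $U_a$ is positive, and $U_{U_ab}=U_aU_bU_a$.
The closed subalgebra generated by~$1$ and two elements is isomorphic to a
Jordan algebra of self-adjoint operators.
Homomorphisms are positive and contractive.
A unital linear order isomorphism is an isomorphism.
\item In a JBW-algebra the product is separately weak* continuous, and
$U_{a_i}x\to U_ax$ weak* if a bounded net $(a_i)_i$ increases to~$a$.
For bounded Borel functions,
$U_{\varphi(a)}U_{\chi(a)}=U_{(\varphi\chi)(a)}$.
A positive map between JBW-algebras is weak* continuous iff it is
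\emph{normal}, that is, preserves bounded directed suprema.
A normal homomorphism preserves supports and has weak* closed range.
\item The bidual of a JB-algebra~$\A$ is a JBW-algebra, and $\A_+$ is weak*
dense in its positive cone.
The bidual of a closed subalgebra is its weak* closure in~$\A^{**}$.
A homomorphism from~$\A$ to a JBW-algebra extends to a normal homomorphism
on~$\A^{**}$.
\item Let $s$ be a projection of a JBW-algebra~$\M$.
Then $\M_s=U_s\M$ is a weak* closed hereditary subalgebra with unit~$s$, and
$\M_s\circ\M_{1-s}=\{0\}$.
An element commutes with~$s$ iff it lies in $\M_s\oplus\M_{1-s}$.
Every central projection of~$\M_s$ is $z\circ s$ for a central projection~$z$
of~$\M$.
A positive map~$g$ with $g(1-s)=0$ satisfies $g=gU_s$.
For positive $a,b$ we have $a\perp b$ iff $\ceil a+\ceil b\leq1$.
\end{enumerate}

The two lemmas below are also well known. The first is the Jordan form of
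Douglas' factorization lemma.

\begin{lem}\label{lem:douglas}
Let $a$ be a positive element of a JBW-algebra~$\M$, and let $s=\ceil a$.
Then $U_a=U_aU_s$, and $U_a$ is an order isomorphism from~$\M_s$ onto the linear
span of $[0,a^2]$, which is weak* dense in~$\M_s$.
If $\M=\A^{**}$ and $a\in\A$, then $\A\cap\M_s$ is weak* dense in~$\M_s$.
\end{lem}
\begin{proof}
Let $t_j$ be the spectral projection of~$a$ for $(1/j,\infty)$, and let $a_j$
be the inverse of $a\circ t_j$ in~$\M_{t_j}$.
Then $U_{a_j}U_a=U_aU_{a_j}=U_{t_j}$, which tends to~$U_s$ pointwise weak*.
So $U_a$ reflects the order on~$\M_s$, and its range is dense in~$\M_s$.
If $0\leq y\leq a^2$, then $0\leq U_{a_j}y\leq s$, and any weak* cluster
point~$x$ of this sequence satisfies $U_ax=y$.
For the last claim, note that $U_a\A\subseteq\A\cap\M_s$.
\end{proof}

\begin{lem}\label{lem:adjoint}
For positive elements $a,b,c$ of a unital JB-algebra, $U_ca\perp b$ iff
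$a\perp U_cb$.
\end{lem}
\begin{proof}
Put $x=U_{\sqrt b}\,U_ca$ and $y=U_{\sqrt a}\,U_cb$.
We must show that $x=0$ iff $y=0$.
We have $x^2=U_x1=U_{\sqrt b}\,U_cU_{\sqrt a}\,y$, so $y=0$ implies $x=0$.
The converse follows by symmetry.
\end{proof}

\end{document}
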